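# The P-ideal dichotomy and the super tree property below a Woodin limit of Woodin cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that ZFC + MM⁺⁺(𝔠) + PID + ITP(ω₂) + "□(γ,ω₁) fails whenever cf(γ) ≥ ω₂" is strictly weaker in consistency strength than a Woodin limit of Woodin cardinals. Here PID is the full P-ideal dichotomy and ITP(ω₂) is the full super tree property at ω₂. We also answer the two questions on weak squares asked by Caicedo, Larson, Sargsyan, Schindler, Steel and Zeman, with optimal width.

## 1. Introduction

### The principles

A *coherent sequence of width ν* on γ assigns to each limit α < γ a nonempty family 𝒞_α of at most ν clubs in α, such that C∩β ∈ 𝒞_β whenever β < α is a limit point of C ∈ 𝒞_α. A *thread* is a club C ⊆ γ with C∩α ∈ 𝒞_α for all its limit points α < γ. The principle □(γ,ν) says that some such sequence has no thread. The principle □_{κ,ν} says that there is such a sequence on κ⁺ whose clubs have order type at most κ.

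A *P-ideal* on λ is an ideal I of countable subsets of λ, containing the finite sets, such that any countably many members of I are contained modulo finite (⊆\*) in a single member. A set B is *orthogonal* to I, written B ⊥ I, if B∩a is finite for all a ∈ I. **PID** says that for every λ and every P-ideal I on λ, one of the following holds:

- some uncountable set has all its countable subsets in I;
- λ is a countable union of sets orthogonal to I.

A *list* is a sequence ⟨d_a : a ∈ P_{ω₂}(λ)⟩ with d_a ⊆ a. It is *thin* if |{d_a∩c : a ⊇ c}| ≤ ω₁ for club many c. A set b ⊆ λ is a *cofinal branch* if for every a there is z ⊇ a with b∩a = d_z∩a. It is an *ineffable branch* if b∩a = d_a for stationarily many a. ITP(ω₂,λ) says that every thin list has an ineffable branch, and **ITP(ω₂)** says this for all λ ≥ ω₂. At an inaccessible cardinal the analogous property is equivalent to supercompactness (Magidor; see [We]).

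### Previous results

Caicedo, Larson, Sargsyan, Schindler, Steel and Zeman forced ¬□_{ω₂} and ¬□(ω₃,ω) over models of determinacy [C, Theorems 5.1 and 6.5]. They asked whether these conclusions can be improved to ¬□_{ω₂,ω} and ¬□(ω₃,ω₁) [C, Questions 5.5 and 6.6].

Larson and Sargsyan [LS] added ¬□(ω₄,ω), and again left width ω₁ open. Blue, Larson and Sargsyan treated finitely many ω_n in [BLS1]. In [BLS2] they obtained, from less than a Woodin limit of Woodin cardinals, a model of MM⁺⁺(𝔠) in which □(γ,ω) fails for all γ of cofinality at least ω₂. Dense ideals have also been forced over their Nairian models [MS]. So has SRP(ω₃), in work of Blue, Sargsyan and Trang reported in [MS].

Both PID and ITP(ω₂) follow from PFA [T2, VW]. To my knowledge, the best previous upper bound for each was a supercompact cardinal [T2, We]. Viale and Weiß [VW] used two-cardinal tree properties to show that the standard ways of forcing PFA require a strongly compact cardinal.

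### New results

Let 𝖳 be the theory ZF + AD_ℝ + "Θ is regular" + V = L(P(ℝ)).

**Theorem A.** *The extension of the minimal Nairian model constructed in [BLS2] satisfies*

> ZFC + MM⁺⁺(𝔠) + PID + ITP(ω₂) + "□(γ,ω₁) fails for every γ with cf(γ) ≥ ω₂".

*Hence this theory is strictly weaker in consistency strength than a Woodin limit of Woodin cardinals.*

For θ on the Solovay sequence, let Γ_θ consist of the sets of reals of Wadge rank below θ, and let M_θ = HOD_{Γ_θ}.

**Theorem B.** *Assume 𝖳. Let θ < Θ be a limit point of the Solovay sequence that is regular in HOD and has cofinality at least ω₂. Let G∗H be V-generic for the forcing ℙmax ∗ Add(ω₃,1) of M_θ. Then M_θ[G][H] satisfies ITP(ω₂,ω₃) and ¬□(ω₃,ω₁).*

This is the setting of [C, Theorem 6.5], with the outer model satisfying 𝖳 as in the restatement in [LS].

**Theorem C.** *Assume 𝖳, and that stationarily many members of the Solovay sequence have cofinality ω₁ and are regular in HOD. Then ℙmax ∗ Add(ω₃,1) forces ¬□_{ω₂,ω₁}.*

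This is the hypothesis of [C, Theorem 5.1], so both questions have positive answers. The width ω₁ is optimal, since 2^{ω₁} = ω₂ implies □_{ω₂,ω₂} and hence □(ω₃,ω₂). We make no claim about PFA(𝔠⁺).

### The method

As in [C], we apply a forcing axiom in an outer model where the relevant sets have size ω₂, and then return to the inner model. In [C] the return is possible because there are only countably many threads, so one of them is definable. That argument is unavailable for width ω₁, for thin lists and for P-ideals. We replace it by two descent lemmas (Section 4). They use determinacy to obtain definability on countable pieces of a name, and Solovay's measure to assemble the pieces.

## 2. Conventions and quoted results

Throughout, V ⊨ 𝖳. This implies DC and AD⁺ (see [LS, §1.2]). A set is *small* if it is empty or a surjective image of ℝ in V. HOD_X is the class of sets hereditarily ordinal definable from finitely many members of X. The filter G is always V-generic for ℙmax.

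**(F1)** There is a definable normal, fine, countably complete ultrafilter on P_{ω₁}(ℝ) [So].

**(F2)** Under AD, subsets of Polish spaces have the Baire and perfect set properties, and well-ordered unions of meager sets are meager. Well-orderable sets of reals are countable. The cone filter on the Turing degrees is a countably complete ultrafilter.

**(F3)** (Woodin; [CK, Theorem 3.4], see also [Ch].) Let s be a set of ordinals and let A ⊆ ω^ω be OD_s. Then there are an OD_s set of ordinals S and a formula φ such that x ∈ A ⇔ L[S,x] ⊨ φ(S,x).

**(F4)** (Woodin; see [Wo], especially Theorems 9.36 and 9.39.) ℙmax is a definable σ-closed poset contained in H(ω₁). It preserves ω₁ and ω₂, and V[G] ⊨ |ℝ| = ω₂ + Θ^V = ω₃. If J is V[G]-generic for Add(ω₃,1), then J adds no ω₂-sequences and V[G][J] ⊨ ZFC + MM⁺⁺(𝔠). This axiom implies PFA(𝔠), which is PFA for posets of size at most 𝔠. It is preserved by <ω₂-directed closed forcing of size at most 𝔠 ([La], as used in [C]).

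**(F5)** (Todorcevic [T1], in the form stated in [LS, §1.1].) PFA(𝔠) + 𝔠 = ω₂ implies ¬□(γ,ω₁) for every γ < ω₃ of cofinality ω₂.

**(F6)** Let θ < Θ be a limit point of the Solovay sequence that is regular in HOD.

- M_θ = HOD_X for X the family of bounded subsets of θ. Also P(ℝ)∩M_θ = Γ_θ, and θ is regular in M_θ ([C, §2] and the Coding Lemma).
- The extension of M_θ by its ℙmax ∗ Add(ω₃,1) satisfies ZFC + 𝔠 = ω₂ + θ = ω₃ (Woodin; see [C, §§5–6]).
- Suppose cf(θ) ≥ ω₂. Then every ω₁-sequence in V[G] of ordinals below θ, or of conditions in Add(θ,1)^{M_θ[G]}, belongs to M_θ[G] [C, Lemma 6.3 and its proof].

**(F7)** (Blue, Larson and Sargsyan.) Relative to a hypothesis strictly weaker than a Woodin limit of Woodin cardinals, 𝖳 is consistent with the existence of ξ < Θ with the following properties. Put X = ⋃_{β<ξ} β^ω and N = HOD_X ∩ V_ξ.

1. N ⊨ ZF.
2. Every ω₁-sequence in V[G] whose range is contained in an element of N[G] belongs to N[G].
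3. N[G] has a class iteration ℚ = ⋃_{β<ξ} ℚ_β whose initial segments ℚ_β ∈ N[G] are <ω₂-directed closed in V[G]. If H ⊆ ℚ is V[G]-generic, then N[G][H] = ⋃_{β<ξ} N[G][H_β] satisfies ZFC + MM⁺⁺(𝔠).

Here N is the minimal Nairian model in a model of Hod Pair Capturing. See [BLS2, Theorems 1.2 and 1.3(11), Corollary 1.5, and §2]. The iteration is also described in [MS, §2]. We present N as in [MS, §1], whereas [BLS2] writes it as L_ξ(ℋ,X) with ℋ a predicate for HOD. Its closure under ordinal definability is also what the threading argument of [BLS2, §2] uses.

We also need two classical ZFC facts (see [Ba]). The poset of finite specializing functions on a tree without uncountable chains is ccc (Baumgartner–Malitz–Reinhardt). If 𝔠 > ω₁, then σ-closed forcing adds no cofinal branch to a tree of height ω₂ with levels of size at most ω₁ (Silver).

## 3. From local to global definability

In Sections 3–5, X is a small ordinal definable family of sets of ordinals, and **M = HOD_X** is assumed to contain all reals. Countable sequences of ordinals are coded as sets of ordinals, so this covers both (F6) and (F7).

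**Lemma 1.** *M∩V_α is small for every α < Θ.*

*Proof.* We use induction on α. Let π: ℝ → M∩V_α and ρ: ℝ → X be onto. If B ⊆ M∩V_α is in M, then π⁻¹[B] is ordinal definable from (π,ρ) and a real. By uniformization, some set of reals A is not so definable [C, Remark 2.5]. By Wadge's lemma, every such π⁻¹[B] is a continuous preimage of ℝ∖A. So M∩V_{α+1} is small.

At a limit α, each earlier level is a transitive set coded by a set of reals. The least Wadge ranks of such codes are bounded, because Θ is regular. So the union is small. ∎

Part (a) of the next lemma is known. The proof follows Woodin's proof of countable section uniformization (see [Ch]). Part (b) is an ordinal definable version of a theorem of Kechris [Ke].

**Lemma 2.** *Let s be a set of ordinals, let A ⊆ ω^ω be OD_s, and let x ∈ A.*

*(a) If A is countable, then x is OD_s.*

*(b) If A is bounded under eventual domination, then x ≤ g pointwise for some OD_s function g.*

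*Proof.* Take S and φ from (F3). For a Turing degree d above x, let H_d be HOD_S as computed in L[S,d]. By Vopěnka's theorem, x lies in a generic extension of H_d by a poset of size at most (2^𝔠)^{L[S,d]}. By (F2), the power set of this poset in H_d is countable in V. Fix a name ẋ for x, and a condition r in the generic filter forcing L[S,ẋ] ⊨ φ(S,ẋ). Every H_d-generic filter in V containing r interprets ẋ as a member of A.

In case (a) we claim that x ∈ H_d. Otherwise we may assume that r forces ẋ ∉ H_d. We can then build a generic filter through r whose interpretation of ẋ avoids the countable set A, a contradiction.

In case (b) we claim that some function in H_d dominates x pointwise. Otherwise we may assume that r forces that no function in H_d eventually dominates ẋ. Below any extension of r there are then infinitely many n for which ẋ(n) has infinitely many possible values. So we can build a generic filter through r whose interpretation of ẋ infinitely often exceeds a given bound for A, a contradiction.

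Let g_d be x in case (a). In case (b), let it be the least pointwise bound for x in the canonical well-order of H_d. Let ζ_d be the position of g_d in that well-order. By countable completeness, g_d has a constant value g on a cone. By DC, the ultrapower of the ordinals by the cone measure is well-founded. Then g is definable from S and the ordinal represented by d ↦ ζ_d. ∎

Let Z be nonempty and small. Push the measure of (F1) forward along a surjection π: ℝ → Z. This gives a normal, fine, countably complete ultrafilter μ_Z on P_{ω₁}(Z). For any other surjection π′, normality and fineness give π[σ] = π′[σ] for almost all σ. Hence **μ_Z is definable from Z**. Normality also applies to finite sequences: if almost every σ has a sequence in σ^{<ω} with some property, then a single sequence works for almost every σ.

Let T ⊆ Z^{<ω} be a nonempty tree without terminal nodes, and put T_σ = T∩σ^{<ω}. For almost every σ, the tree T_σ has no terminal nodes, and its set of branches [T_σ] is a nonempty Polish space. A property holds for *almost every branch* if, for μ_Z-almost every σ, it holds for comeager many e ∈ [T_σ]. This is a version of the weak comeagerness used in Woodin's construction of dense ideals (see [MS]). We have:

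(∗) Suppose that for each v ∈ T the set D_v ⊆ T is dense among the extensions of v. Then almost every branch e has, for each m, an initial segment in D_{e↾m}.

Indeed, by normality and fineness, for almost every σ and all v ∈ T_σ the set D_v∩T_σ is dense among the extensions of v in T_σ.

**Lemma 3.** *Let Z and T be as above and belong to M. Let e ↦ A_e ⊆ ω^ω be a function on [T] that is ordinal definable from members of X. Let e ↦ h_e ∈ ω^ω be any function on [T] in V such that h_e ∈ A_e for almost every branch e. Assume either that*

*(a) every A_e is countable, or that*

*(b) every A_e is bounded under eventual domination.*

*Then there are u ∈ T and a relation R ⊆ T×ω×ω in M with the following properties.*

*(i) For every v ⊇ u in T and every n, there are w ⊇ v in T and k < |w| with R(w,n,k).*

*(ii) If R(v,n,k) and v ⊆ w ∈ T, then some branch e extending w satisfies h_e(n) = k in case (a), and h_e(n) ≤ k in case (b).*

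*Proof.* We first reduce to the case where Z consists of sets of ordinals. Whenever z ∈ Z is ordinal definable from x̄ ∈ X^{<ω}, code x̄ and the least index of z in the canonical enumeration of OD_{x̄} as one set of ordinals. These codes form a small set Z′ ∈ M, with a surjection π: Z′ → Z in M. Let T′ be the preimage of T. The maps [T′_σ] → [T_{π[σ]}] are continuous and open, so the hypotheses pass to T′. If u′ and R′ work for T′, their images under π work for T.

So assume that Z consists of sets of ordinals. Fix a set of ordinals s ∈ M from which Z, T and e ↦ A_e are ordinal definable. For each branch e, the pair (s,e) is interdefinable with a set of ordinals, and A_e is OD_{s,e}.

Let g_{e,ζ} be the ζ-th OD_{s,e} set if that set is in ω^ω, and the zero function otherwise. Say that ζ *works* for e if h_e = g_{e,ζ} in case (a), or h_e ≤ g_{e,ζ} pointwise in case (b). By Lemma 2, for almost every branch some ordinal works.

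By (F2), for almost every σ there are u ∈ T_σ and an ordinal that works for comeager many e ∈ [T_σ] extending u. By normality we can fix one u for almost every σ. Let ζ_σ be the least corresponding ordinal. For v ⊇ u in T, define R(v,n,k) to mean:

> for almost every σ, g_{e,ζ_σ}(n) = k for comeager many e ∈ [T_σ] extending v.

This depends on σ ↦ ζ_σ only through its class modulo μ_Z. By DC, that class is determined by its rank in the ultrapower of the ordinals. So R is ordinal definable from s and u, and hence R ∈ M.

For (i), the Baire property gives, for almost every σ, some w ⊇ v in T_σ and some k such that g_{e,ζ_σ}(n) = k for comeager many e extending w. Fix w and k by normality and countable completeness. Then R(w,n,k) holds. It persists when w is extended, so we can arrange k < |w|.

For (ii), almost every σ has w ∈ T_σ. For almost every such σ, comeager many e ∈ [T_σ] extending w have both properties: ζ_σ works for e, and g_{e,ζ_σ}(n) = k. Take one such e. ∎

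## 4. Two descent lemmas

In this section ℙ ∈ M is small and σ-closed in V, the filter K ⊆ ℙ is V-generic, and λ < Θ is an infinite ordinal with λ^ω ⊆ M. By DC, ℙ adds no ω-sequences of elements of V. So M and V[K] have the same countable subsets of λ, and the same ω-sequences of such sets. The forcing relation is that of V.

**Lemma 4 (thin descent).** *Let f ∈ M[K] be a function on the countable subsets of λ such that, in M[K], ℝ injects into no value of f. Let b ⊆ λ and F: λ → λ belong to V[K]. Suppose that b∩a ∈ f(a) for every nonempty countable a ⊆ λ closed under F. Then b ∈ M[K].*

*Proof.* Take names ḟ ∈ M and ḃ, Ḟ ∈ V, and let p be any condition forcing the hypotheses. It suffices to find an extension of p forcing that ḃ equals a name from M.

Let T be the tree of finite sequences ⟨(p_i,α_i) : i < m⟩ with p ≥ p₀ ≥ p₁ ≥ … and α_i < λ. Write p(v) for the last condition of v, with p(∅) = p, and write α_i^v for its ordinals.

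For a branch e put

c_e = {α_n : n < ω} and x_e = {α ∈ c_e : some p_m forces α ∈ ḃ}.

For x ⊆ c_e, let χ_x be the characteristic function of {n : α_n ∈ x}. Set h_e = χ_{x_e} and

A_e = {χ_x : x ⊆ c_e, and every lower bound of ⟨p_m⟩ forces x ∈ ḟ(c_e)}.

The definition of A_e mentions neither ḃ nor Ḟ, so e ↦ A_e is ordinal definable from members of X.

Each A_e is countable. Otherwise it contains a perfect set. Since ⟨α_n⟩ ∈ M, this gives an injection in M from ℝ into {x : χ_x ∈ A_e}. A lower bound of ⟨p_m⟩ then forces that ℝ injects into ḟ(c_e) in M[K], contrary to the choice of p.

By (∗), almost every branch has the following property: for each n, some p_m decides "α_n ∈ ḃ" and forces Ḟ(α_n) ∈ c_e. For such a branch, every lower bound forces that c_e is closed under Ḟ and that ḃ∩c_e = x_e. Thus h_e ∈ A_e.

Take u and R from Lemma 3(a). Suppose R(v,n,k) holds with n < |v|. Then k ∈ {0,1} by (ii), and

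p(v) ⊩ "α_n^v ∈ ḃ if and only if k = 1".

Otherwise we could extend v by a condition deciding "α_n^v ∈ ḃ" the other way, contradicting (ii).

Given q ≤ p(u) and α < λ, apply (i) to u⌢(q,α) and n = |u|. This gives v and k with p(v) ≤ q, α_n^v = α and R(v,n,k). By density, p(u) forces that

ḃ = {α_n^v : R(v,n,1), n < |v|, p(v) ∈ K}.

The right side has a name in M. ∎

**Corollary 5.** *Suppose λ has uncountable cofinality and, in M[K], ℝ does not inject into ω₁. If a coherent sequence on λ belongs to M[K] and has width ω₁ there, then each of its threads in V[K] belongs to M[K].*

*Proof.* Given a thread b, let F(α) = min(b∖(α+1)). Let f(a) = {C∩a : C ∈ 𝒞_{sup a}} if sup a is a limit ordinal, and f(a) = ∅ otherwise. If a is nonempty, countable and closed under F, then sup a is a limit point of b and a ⊆ sup a. So b∩a ∈ f(a), and Lemma 4 applies. ∎

**Lemma 6 (orthogonal descent).** *Let I ∈ M[K] be a P-ideal on λ. Every B ⊆ λ in V[K] with B ⊥ I is contained in some Y ⊆ λ in M[K] with Y ⊥ I.*

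*Proof.* Take names İ ∈ M and Ḃ ∈ V, and let p be any condition forcing the hypotheses. We find an extension of p forcing the conclusion.

Let T be the tree of finite sequences ⟨(p_i,α_i,a_i) : i < m⟩ such that p ≥ p₀ ≥ p₁ ≥ …, α_i < λ, a_i is a countable subset of λ, and p_i ⊩ a_i ∈ İ. Use the notation p(v), α_i^v, a_i^v and c_e as before.

For a branch e, let O_e be the family of x ⊆ c_e such that every lower bound of ⟨p_m⟩ forces x ⊥ İ. Each x ∈ O_e has finite intersection with each a_n, so we can define

k_x(n) = the least k such that x∩a_n ⊆ {α_i : i < k}.

Put A_e = {k_x : x ∈ O_e}. This definition does not mention Ḃ. The set x_e = {α ∈ c_e : some p_m forces α ∈ Ḃ} belongs to O_e. Put h_e = k_{x_e}, so that h_e ∈ A_e.

Each A_e is bounded. To see this, use the P-ideal property to find a lower bound q of ⟨p_m⟩ and a countable set b ∈ V such that q ⊩ b ∈ İ and a_n ⊆\* b for all n. Choose g(n) ≥ n with

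c_e∩(a_n∖b) ⊆ {α_i : i < g(n)}.

If x ∈ O_e, then x∩b is finite, so x∩b ⊆ {α_i : i < n} for all large n. For those n we have k_x(n) ≤ g(n).

Take u and R from Lemma 3(b). If R(v,n,k) holds with n,k < |v|, then

(†) p(v) ⊩ Ḃ∩a_n^v ⊆ {α_i^v : i < k}.

Otherwise some r ≤ p(v) forces α ∈ Ḃ for some α ∈ a_n^v∖{α_i^v : i < k}. Every branch e extending v⌢(r,α,∅) then has h_e(n) > k, contradicting (ii).

Suppose p(u) ∈ K. Let Y be the complement in λ of

⋃ { a_n^v∖{α_i^v : i < k} : R(v,n,k), n,k < |v|, p(v) ∈ K }.

Then Y ∈ M[K], and B ⊆ Y by (†). If q ≤ p(u) forces a ∈ İ, apply (i) to u⌢(q,0,a) and n = |u|. This gives an extension of q forcing that Y∩a is finite. By density, Y ⊥ I. ∎

## 5. The transfer theorem

The outer model will satisfy only PFA(𝔠), and the usual proofs of ITP and PID use posets that are too large. The descent lemmas remove this obstacle as well. For ITP we use the following form of Baumgartner's specialization argument [Ba].

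**Lemma 7** (ZFC + PFA(𝔠) + 𝔠 = ω₂)**.** *A thin list on P_{ω₂}(ω₂) with at most ω₂ cofinal branches has an ineffable branch.*

*Proof.* For δ < ω₂, regard d_δ as a function δ → 2. Let S = {d_δ↾β : β ≤ δ < ω₂}. By thinness, the levels of S have size at most ω₁. Every cofinal branch of S is a cofinal branch of the list. So we can enumerate the cofinal branches of S without repetition as ⟨b_i : i < ν⟩, where 0 ≤ ν ≤ ω₂.

Suppose that none is ineffable. A diagonal intersection gives a club C ⊆ ω₂ such that d_δ ≠ b_i↾δ whenever δ ∈ C and i < min(δ,ν). Choose β_i ∈ (i,ω₂) with b_i↾β_i ≠ b_j↾β_i for all j < i. The tails B_i = {b_i↾β : β_i < β < ω₂} are pairwise disjoint. Put S′ = S∖⋃_i B_i.

Force with the countable closed subsets of C, ordered by end extension. This adds a continuous increasing sequence ⟨δ_η : η < ω₁⟩ cofinal in C. It adds no cofinal branch to S, by Silver's lemma. Hence the restriction of S′ to the levels δ_η has no uncountable chain, and its specializing poset is ccc.

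The two-step iteration is proper and has a dense subset of size 𝔠. Apply PFA(𝔠) to the ω₁ dense sets that decide each δ_η and color each node of S′ on that level. We obtain a continuous increasing sequence ⟨δ_η : η < ω₁⟩ in C such that the restriction of S′ to these levels is special. Let δ ∈ C be its supremum.

The nodes t_η = d_δ↾δ_η form a chain. So for all but countably many η there is i(η) with t_η ∈ B_{i(η)}. By continuity and Fodor's lemma, there is η₀ such that β_{i(η)} < δ_{η₀} for uncountably many η > η₀. For these η we have t_{η₀} ∈ B_{i(η)}, so i(η) has a constant value i. Then d_δ = b_i↾δ and i < δ, contradicting δ ∈ C. ∎

**Theorem 8.** *Let Q ∈ M[G] be a poset of rank below Θ that is <ω₂-directed closed in V[G]. Let H ⊆ Q be V[G]-generic and put W = M[G][H]. Suppose that ω₂ ≤ λ < Θ, and that every function ω₁ → λ in V[G] belongs to M[G]. Then:*

*(a) W ⊨ ITP(ω₂,λ).*

*(b) If cf^W(λ) ≥ ω₂, then W ⊨ ¬□(λ,ω₁).*

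*(c) If 𝒲 = (V_{λ+ω₁})^W is closed under ω-sequences in V[G][H], then W satisfies PID for P-ideals on λ.*

*Proof.* Choose a name for Q in M of rank below Θ, and work below a condition of G forcing that Q is σ-closed. Then ℙ = ℙmax ∗ Q belongs to M and is σ-closed in V. It is small by Lemma 1. Also λ^ω ⊆ M, because a set of ordinals in both V and M[G] is in M. So Section 4 applies with K = G∗H.

By Lemma 1 applied to names, Q has size at most 𝔠 in V[G], and 𝒲 has size 𝔠 in V[G][H]. Let J be generic over V[G][H] for Add(ω₃,1)^{V[G]}, and put **U = V[G][J][H]**. By (F4):

- U ⊨ ZFC + PFA(𝔠) + 𝔠 = |λ| = |𝒲| = ω₂.
- Every subset of ω₂ in U lies in V[G][H], since its nice Q-name lies in V[G]. The same therefore holds for subsets of λ^k and for ω-sequences from 𝒲.
- Every function ω₁ → λ in U lies in V[G], and hence in W.

In particular, W and U agree on ω₁, ω₂ and P_{ω₂}(λ). Clubs of P_{ω₂}(λ) in W remain clubs in U.

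**Proof of (a).** Let ⟨d_a⟩ be a thin list in W. It remains thin in U. For countable a ⊆ λ, let f(a) be the set of x ⊆ a such that {z : d_z∩a = x} is cofinal in P_{ω₂}(λ). Then f ∈ W, and |f(a)| ≤ ω₁ by thinness.

Every cofinal branch b ∈ U satisfies b∩a ∈ f(a) for all countable a. By Lemma 4, with F the identity, b ∈ W. So in U the list has at most |𝒲| = ω₂ cofinal branches. By Lemma 7, transported along a bijection between λ and ω₂, it has an ineffable branch b in U. An ineffable branch is cofinal, so b ∈ W. The set {a : b∩a = d_a} is stationary in U, and therefore in W.

**Proof of (b).** In U the cofinality of λ is ω₂. By (F5), any coherent sequence of width ω₁ on λ from W has a thread in U. That thread lies in V[G][H], and so in W by Corollary 5.

**Proof of (c).** Let I ∈ W be a P-ideal on λ such that, in W, λ is not a countable union of sets orthogonal to I. We form Todorcevic's side condition poset for I (see [T3]) using only submodels of 𝒲. This keeps its size at 𝔠. The point is to prove that it is proper in U.

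For k ≥ 1, let I_k ∈ W consist of the countable c ⊆ λ^k such that

- ⋃_{t∈c} ran(t) ∈ I, and
- each ordinal belongs to ran(t) for only finitely many t ∈ c.

This is a P-ideal. Given c_n ∈ I_k for n < ω, choose a nonempty b = {β_i : i < ω} ∈ I that almost contains each ⋃_{t∈c_n} ran(t). Let c′_n consist of the t ∈ c_n with ran(t) ⊆ b∖{β_i : i < n}. Then c_n∖c′_n is finite and ⋃_n c′_n ∈ I_k. There is a constructible bijection between λ^k and λ, so Lemma 6 applies to I_k.

Work in U. Let 𝓔 be the set of countable E ≺ (𝒲,∈) with λ, I ∈ E. By the closure hypothesis, 𝓔 ⊆ 𝒲. For each E ∈ 𝓔 choose:

- a set b_E ∈ I with a ⊆\* b_E for all a ∈ I∩E;
- an ordinal x_E < λ that lies in no Y ∈ E with Y ⊆ λ and Y ⊥ I.

The second choice is possible because an enumeration of these sets Y belongs to W, so they do not cover λ. Singletons are orthogonal to I, so x_E ∉ E. Write E < E′ if E ∪ {E, x_E} ⊆ E′.

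**Claim 1.** *Let E₁ < … < E_k, and let F ∈ E₁ be a subset of λ^k containing (x_{E₁},…,x_{E_k}). Then F is not orthogonal to I_k.*

Put F_k = F, and define downwards

F_i = {t ∈ λ^i : the set {x : t⌢x ∈ F_{i+1}} is not orthogonal to I}.

All F_i belong to E₁. By downward induction, (x_{E₁},…,x_{E_i}) ∈ F_i. Indeed, the section of F_{i+1} at this tuple belongs to E_{i+1} and contains x_{E_{i+1}}, so it is not orthogonal to I. In particular, the empty sequence is in F₀.

Let i < k and t ∈ F_i∩E₁. By elementarity, the section of F_{i+1} at t includes an infinite a ∈ I∩E₁. We have a ⊆ E₁ and a ⊆\* b_{E₁}. Thus t⌢x ∈ F_{i+1}∩E₁ for infinitely many x ∈ b_{E₁}.

So F has members whose ranges lie in b_{E₁} and avoid any given finite set. We can therefore choose infinitely many such members with pairwise disjoint ranges. They form a set in I_k, which proves Claim 1.

Let 𝕊 be the set of finite <-chains in 𝓔. Put q ≤ p if q ⊇ p and

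x_{E′} ∈ b_E whenever E ∈ p, E′ ∈ q∖p and E′ < E.

This is a partial order of size at most 𝔠.

**Claim 2.** *𝕊 is proper in U.*

Let χ be large, and let 𝔐 ≺ H(χ)^U be countable and contain all the objects above. Put E₁ = 𝔐∩𝒲 ∈ 𝓔. Every E ∈ 𝓔∩𝔐 satisfies E < E₁. So for p ∈ 𝕊∩𝔐, the set p ∪ {E₁} is a condition extending p. We show that it is 𝔐-generic.

Let D ∈ 𝔐 be dense and open, and let r ≤ p ∪ {E₁} belong to D. Put r₀ = r∩𝔐, which is the part of r below E₁. List r∖r₀ as E₁ < … < E_k. Let F be the set of tuples (x_{E′₁},…,x_{E′_k}) such that E′₁ < … < E′_k lie above all members of r₀ and r₀ ∪ {E′₁,…,E′_k} ∈ D. Then F ∈ 𝔐 and (x_{E₁},…,x_{E_k}) ∈ F.

Suppose F ⊥ I_k. By Lemma 6 there is F′ ∈ 𝒲 with F ⊆ F′ ⊆ λ^k and F′ ⊥ I_k. By elementarity we may take F′ ∈ 𝔐∩𝒲 = E₁. This contradicts Claim 1.

Hence F has an infinite subset c ∈ I_k, and we may take c ∈ 𝔐. The union of the ranges of its members belongs to I∩E₁, so it is almost contained in b = ⋂_{i≤k} b_{E_i}. Each ordinal occurs in only finitely many members of c, so some t ∈ c has ran(t) ⊆ b.

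Since t ∈ 𝔐, there is r′ ∈ D∩𝔐 witnessing t ∈ F. Then r ∪ r′ is a chain. It extends r′ because it only adds models above r′. It extends r because ran(t) ⊆ b. This proves Claim 2.

By PFA(𝔠), some filter meets the dense sets {p : α ∈ ⋃p} for all α < ω₁. Its union is an uncountable <-chain 𝒦. This chain is well-ordered and each member has countably many predecessors, so it has order type ω₁. The set Y = {x_E : E ∈ 𝒦} has size ω₁.

If p is in the filter and E ∈ p, then x_{E′} ∈ b_E for every E′ < E in 𝒦∖p. So every countable subset of Y is almost contained in some b_E, and belongs to I. Finally, Y ∈ W because W contains every function ω₁ → λ of U. This proves (c). ∎

## 6. Proofs of the main theorems

**Proof of Theorem A.** Take X, N, ℚ and H as in (F7). Put M = HOD_X and W′ = N[G][H]. By (F7), W′ ⊨ ZFC + MM⁺⁺(𝔠).

Fix λ with ω₂ ≤ λ < ξ, and let η = λ+ω₁. The set (V_η)^{W′} belongs to N[G][H_β] for some β < ξ. Sets of rank below η in M[G][H_β] have names in M∩V_ξ = N. Therefore W′ and W = M[G][H_β] have the same V_η, which we call 𝒲.

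We apply Theorem 8 with Q = ℚ_β. Its general hypotheses hold by (F7)(2) and (3).

For the hypothesis of (c), fix a set of (ℙmax ∗ ℚ_β)-names in N that contains a name for every element of 𝒲. This set is small, hence well-orderable in V[G]. Given an ω-sequence from 𝒲 in V[G][H_β], we can therefore choose a sequence of names for its terms. That sequence lies in V[G] by the closure of ℚ_β, and then in N[G] by (F7)(2). So the original sequence lies in W. It lies in 𝒲 because cf(η) = ω₁.

The three conclusions of Theorem 8 at λ depend only on 𝒲, so they hold in W′. Since λ was arbitrary and PID passes to smaller underlying sets, W′ satisfies the stated theory. The consistency bound is that of (F7). ∎

**Proof of Theorem B.** Apply Theorem 8(a) and (b) with M = M_θ, Q = Add(θ,1)^{M_θ[G]} and λ = θ. The hypotheses hold by (F6). In particular, a directed set of at most ω₁ conditions in V[G] belongs to M_θ[G], so its union is a condition. ∎

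**Proof of Theorem C.** We follow the outline of [C, Theorem 5.1], with Corollary 5 in place of the uniqueness of threads.

Represent ℙ = ℙmax ∗ Add(Θ,1) by pairs (p,τ), where τ is a nice name for a function from some ordinal β < Θ to 2. For a limit point θ < Θ of the Solovay sequence, let ℙ_θ consist of the pairs in M_θ with β < θ. This is the forcing ℙmax ∗ Add(θ,1) of M_θ. The ℙ_θ are small and form a continuous increasing chain with union ℙ.

Suppose r ∈ ℙ forces that the sets {Ċ_{α,i} : i < ω₁} form a □_{ω₂,ω₁}-sequence. We work below r. The relation

Δ = {(r′,α,i,ν) : r′ ⊩ ν ∈ Ċ_{α,i}}

is ordinal definable from a set of reals A.

In V[G], say that a condition of Add(Θ,1) *settles* α if it decides all Ċ_{α′,i} with α′ ≤ α and i < ω₁. Such conditions are dense by (F4). So the set D_α of pairs (p,τ) such that p forces that τ settles α is dense in ℙ.

Since Θ is regular, no map from a small set is cofinal in Θ. Hence for club many θ we have r ∈ ℙ_θ, A ∈ Γ_θ, and D_α∩ℙ_θ is dense in ℙ_θ for all α < θ. Fix such a θ that has cofinality ω₁ and is regular in HOD. The pointclass Γ_θ is closed under countable joins. Consequently θ^ω ⊆ M_θ and ℙ_θ is σ-closed in V. Fix a continuous increasing sequence ⟨θ_η : η < ω₁⟩ of limit ordinals cofinal in θ.

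Let G contain the first coordinate of r, and let Q be Add(θ,1)^{M_θ[G]} below the second coordinate. Take J as in (F4). In V[G][J], the poset Q is σ-closed and has size 𝔠.

Any filter H ⊆ Q whose members settle all α < θ determines a coherent sequence 𝒞^H on θ. It has width ω₁, and its clubs have order type at most ω₂. Let S^H be the tree ⋃_η 𝒞^H_{θ_η}, ordered by end extension. The union of an uncountable chain in S^H is a thread of 𝒞^H.

Suppose first that H is V[G][J]-generic. Then 𝒞^H ∈ M_θ[G][H], because it is computed from G∗H and the restriction of Δ to ℙ_θ×θ×ω₁×θ. In M_θ[G][H] we have 𝔠 = ω₂ and θ = ω₃. A thread in that model would have order type θ, so some club in 𝒞^H would have order type greater than ω₂. Thus there is no thread in M_θ[G][H].

By Corollary 5 there is no thread in V[G][H]. Nor is there one in V[G][J][H], which has the same subsets of θ. Hence S^H has no uncountable chain there.

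It follows that, in V[G][J], the iteration of Q with the specializing poset for S^H is proper. It has a dense subset of size 𝔠. By PFA(𝔠), there is a filter H ⊆ Q in V[G][J] whose members settle all θ_η and for which S^H is special.

The union q = ⋃H belongs to V[G], since J adds no subsets of θ. So q is a condition in Add(Θ,1). Extend it to decide Ċ_{θ,0}, with value C. Then C is club in θ, so θ_η is a limit point of C for uncountably many η. By coherence, the corresponding sets C∩θ_η form an uncountable chain in the special tree S^H. This is a contradiction. ∎
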